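# Who Is Left to Win? A Short Proof of the Universal Lower Bound on Manipulation Leverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** The manipulation leverage of a voting rule is the number of extra truthful votes that always serve a voter at least as well as her best lie. Berker, Conitzer, Hartman, Liu, and Oesterheld (2026) proved that no anonymous and onto rule on $m$ candidates keeps this number below $m-2$ for all electorate sizes. This makes Borda Count optimal. Their proof extends the rule to rational profiles and then uses Sperner's lemma, Rademacher's theorem, and separation of convex cones.

We prove the same theorem using only exchanges of ballots in finite elections. Assuming the bound fails, we repeatedly add a ballot that ranks the current winner last, and from the result we build an election that no candidate can win. The proof consists of three short lemmas and invokes no outside result. It also gives an explicit electorate size by which the leverage must reach $m-2$.

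*A voting rule may choose anyone it likes, but it must choose someone.*

## 1 Introduction

The Queen of Hearts has ordered a new voting rule. She accepts that her subjects will sometimes be tempted to lie [Gib73, Sat75], but she wants lying to be a poor investment. A subject who brings a few like-minded friends to the polls should do at least as well as one who schemes alone.

Her clerk proposes Borda Count, under which $m-2$ friends always suffice when there are $m$ candidates. The Queen demands a rule for which $m-3$ will do. The clerk has read that this is impossible [BCH+26], but the Queen will not sit through a lecture on Lipschitz maps. *Can he convince her just by moving ballots around?*

### 1.1 Who Is Left to Win?

He can. If the Queen's rule existed, replacing any ballot by at least $m-2$ copies of a ranking $r$ would move the winner weakly up in $r$. The opposite exchange would move the winner weakly down in $r$. Performed in the right order, such exchanges turn the victory of one candidate into the defeat of another.

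**Example 1.** Let $m=4$. Write $r_1: c_1\succ c_2\succ c_3\succ c_4$, let $r_2,r_3,r_4$ be its cyclic shifts, and let $\bar r_j$ be the reversal of $r_j$. Suppose $c_1$ wins an election that contains three copies of each $r_j$. We make three rounds of exchanges.

| Ranking used | Exchanges | Possible winners afterwards |
|---|---|---|
| $r_2: c_2\succ c_3\succ c_4\succ c_1$ | $3r_2\to\bar r_1$, then $r_1\to 2\bar r_2$ | $c_1$ |
| $r_3: c_3\succ c_4\succ c_1\succ c_2$ | $3r_3\to\bar r_1$, then $r_1\to 2\bar r_3$ | $c_1,c_2$ |
| $r_4: c_4\succ c_1\succ c_2\succ c_3$ | $3r_4\to\bar r_1$, then $r_1\to 2\bar r_4$ | $c_1,c_2,c_3$ |

Each exchange moves the winner weakly down in the ranking of its row, so $c_4$ loses the final election.

By rotating this argument, a victory of $c_{i+1}$ yields a defeat of $c_i$, for every $i$. Our task is to arrange that all $m$ defeats happen in the same election.

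### 1.2 Our Contributions

**An Elementary Proof.** We give a new proof of the main theorem of [BCH+26], with the same hypotheses and the same bound.

**Theorem 1** (Informal statement of Theorem 2)**.** *If an anonymous and onto rule has manipulation leverage at most $K$ for every electorate size, then $K\ge m-2$.*

The main new idea concerns how the $m$ victories are found. The original proof uses Sperner's lemma to find a point near which every candidate wins. We need less. It suffices that each candidate has won at some time, and that only one ballot ranking it last has been added since. A greedy process maintains this automatically: always add a ballot that ranks the current winner last.

**A Bound on the Electorate.** Our proof involves only finitely many elections, and their sizes are explicit. For instance, if a lone voter always gets her top choice, then the leverage is at least $m-2$ for some electorate of at most $m^8$ voters (Corollary 1).

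### 1.3 Related Work

**Manipulation Leverage.** The definitions, the theorem, and the matching upper bound for Borda Count are due to Berker et al. [BCH+26]. To our knowledge, theirs is the only previous proof of the lower bound. It has five stages:

1. The rule is extended to rational profiles by a diagonal argument.
2. A series of lemmas controls the winners of cyclic profiles.
3. Sperner's lemma produces a Lipschitz family of "common junctions."
4. Rademacher's theorem and cone separation produce comparison vectors.
5. A linear dependence among these vectors gives the bound.

We borrow several ideas from that proof and prove everything we use. The two families of cyclic rankings are theirs, and so, in essence, is Lemma 1. Their cyclic compression lemma already processes blocks of ballots in cyclic order, and their last step also plays a cyclic ranking against its reversal. Lemma 2 takes over the role of their positive-share lemma, with a different proof. The greedy process and the two-sided exchange in Lemma 3 replace stages 3–5, and stage 1 becomes unnecessary.

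**Related Techniques.** Tracking the possible winners while ballots are added, removed, or reversed is familiar from the no-show and preference reversal paradoxes [Mou88, SZ09, Pet17]. Lemma 2 is a relative of the continuity axiom of Smith and Young [Smi73, You75], and its proof resembles the decisiveness arguments behind Arrow's theorem [Arr63]. The greedy process is in the spirit of fictitious play [Rob51], though we need no convergence result. Other quantitative forms of the Gibbard–Satterthwaite theorem, such as [MR15], bound how often manipulation is possible, which is a different question.

## 2 Preliminaries

**Election Instances.** The candidates are $c_1,\dots,c_m$, where $m\ge3$. A *ranking*, or *ballot*, is a strict total order on them. We write $a\succeq_r b$ if $a=b$ or the ranking $r$ places $a$ above $b$.

A *block* is a finite, possibly empty, multiset of ballots, and a *profile* is a nonempty block. We use additive notation, so $P+tr$ is $P$ together with $t$ more copies of $r$. The number of ballots in $P$ is $|P|$.

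**Rules and Leverage.** A *social choice function* selects one winner in every election with $n\ge1$ voters. It is *anonymous* if the winner depends only on the multiset of ballots, in which case we regard it as a function on profiles. It is *onto* if each candidate wins at some profile, of any size. For anonymous rules, the definitions of [BCH+26] read as follows.

**Definition 1** (Augmentation Strategyproofness)**.** A rule $f$ is *$k$-augmentation strategyproof ($k$-ASP) on $n$-voter profiles* if
$$f\bigl(P+(k+1)r\bigr)\succeq_r f(P+s)$$
for all rankings $r,s$ and all blocks $P$ with $|P|=n-1$.

**Definition 2** (Manipulation Leverage)**.** $\mathrm{MLev}_n(f)$ is the least integer $k\ge0$ such that $f$ is $k'$-ASP on $n$-voter profiles for every $k'\ge k$. It is $\infty$ if there is no such $k$.

## 3 The Universal Lower Bound via Ballot Exchanges

**Theorem 2** ([BCH+26, Section 6])**.** *Let $f$ be an anonymous and onto social choice function, and let $K\ge0$ be an integer with $\mathrm{MLev}_n(f)\le K$ for all $n\geq 1$. Then $K\ge m-2$.*

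Suppose for contradiction that $K\le m-3$, and put $\lambda:=m-2\ge1$. By Definitions 1 and 2,
$$f(P+tr)\succeq_r f(P+s)\qquad\text{for all blocks }P,\text{ rankings }r,s,\text{ and integers }t\ge\lambda. \tag{1}$$
The three lemmas below are proved under this assumption. We then use them to construct a profile with no winner.

**From ballots to blocks.** We first iterate (1).

**Lemma 1** (Exchange)**.** *Let $P$ be a block, $D$ a nonempty block, $r$ a ranking, and $t\ge\lambda|D|$ an integer. Then $f(P+tr)\succeq_r f(P+D)$.*

*Proof.* Split the $t$ copies of $r$ into $|D|$ groups, each of size at least $\lambda$. Starting from $P+D$, replace the ballots of $D$ by these groups, one at a time. By (1), each replacement moves the winner weakly up in $r$. ∎

We use the lemma in both directions. Replacing $D$ by $tr$ moves the winner weakly up in $r$, and replacing $tr$ by $D$ moves it weakly down in $r$.

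**No block has a veto.** Next, we show that any candidate can overcome any fixed opposition.

**Lemma 2** (No veto)**.** *For every nonempty block $B$ and every candidate $b$, there is a block $D$ with $f(B+D)=b$.*

*Proof.* Fix an integer $k\ge|B|$ such that every candidate wins at some profile with at most $k$ ballots. We begin with an observation.

> $(\ast)$ If $r$ ranks $x$ first, $s$ ranks $x$ second, and $p,q\ge\lambda k$, then $f(pr+qs)$ is one of the top two candidates of $s$.

Indeed, comparing $(p+1)r$ with a profile of at most $k$ ballots that elects $x$, Lemma 1 gives $f((p+1)r)=x$. Then (1) gives $f(pr+qs)\succeq_s f(pr+r)=x$.

For distinct candidates $x,y$, fix a ranking $[x\,y\cdots]$ with $x$ first and $y$ second, and a ranking $[x\cdots y]$ with $x$ first and $y$ last. Since $m\ge3$, there are two distinct candidates $a,c$ other than $b$. At least one of them loses at
$$P_0=\lambda^2k\,[a\,b\cdots]+\lambda^2k\,[c\,b\cdots],$$
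so by symmetry we may assume $f(P_0)\ne c$. Consider the profiles
$$
\begin{aligned}
P_1&=\lambda^3k\,[b\cdots c]+\lambda^2k\,[c\,b\cdots],\\
P_2&=\lambda^4k\,[b\,c\cdots]+\lambda^2k\,[c\,b\cdots],\\
P_3&=\lambda^4k\,[b\,c\cdots]+\lambda k\,[c\cdots b],\\
P_4&=\lambda^4k\,[b\,c\cdots]+B.
\end{aligned}
$$
By $(\ast)$, both $f(P_1)$ and $f(P_3)$ lie in $\{b,c\}$. Each profile arises from the previous one by a single exchange as in Lemma 1.

- From $P_0$ to $P_1$, the winner moves weakly up in $[b\cdots c]$. It cannot become $c$, so $f(P_1)=b$.
- From $P_1$ to $P_2$, it moves weakly up in $[b\,c\cdots]$, so $f(P_2)=b$.
- From $P_2$ to $P_3$, it moves weakly down in $[c\,b\cdots]$. It cannot become $c$, so $f(P_3)=b$.
- From $P_3$ to $P_4$, it moves weakly down in $[c\cdots b]$, so $f(P_4)=b$.

Hence $D=\lambda^4k\,[b\,c\cdots]$ works. ∎

**Sweeping around the cycle.** For $j=1,\dots,m$, define the ranking
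$$r_j:\quad c_j\succ c_{j+1}\succ\cdots\succ c_m\succ c_1\succ\cdots\succ c_{j-1},$$
and let $\bar r_j$ be its reversal. Thus $\bar r_j$ ranks $c_j$ last. Put
$$R:=(m-1)(r_1+\cdots+r_m).$$
The next lemma is the general form of Example 1.

**Lemma 3** (Sweep)**.** *Let $Y,D_2,\dots,D_m$ be blocks, and let $z_2,\dots,z_m$ be integers with $z_j\ge\lambda(1+|D_j|)$. Then*
$$f\Bigl(R+Y+\sum_{j=2}^m D_j\Bigr)=c_1\quad\Longrightarrow\quad f\Bigl(Y+(m-1)\bar r_1+\sum_{j=2}^m z_j\bar r_j\Bigr)\ne c_m .$$

*Proof.* Start from the profile on the left. In rounds $j=2,3,\dots,m$, make two exchanges:

1. Replace the $m-1$ copies of $r_j$ in $R$ by one copy of $\bar r_1$.
2. Replace one copy of $r_1$ in $R$, together with $D_j$, by $z_j$ copies of $\bar r_j$.

There are $m-1$ rounds, so they use up all of $R$ and end at the profile on the right.

By Lemma 1, the first exchange moves the winner weakly down in $r_j$. The second moves it weakly up in $\bar r_j$, which is again weakly down in $r_j$. The bottom $j-1$ candidates of $r_j$ are $c_1,\dots,c_{j-1}$. So a winner that lies in $\{c_1,\dots,c_{j-1}\}$ before round $j$ still lies there afterwards. The initial winner is $c_1$, so by induction the final winner lies in $\{c_1,\dots,c_{m-1}\}$. ∎

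**An election with no winner.** It remains to find one profile to which Lemma 3 applies in all $m$ rotations.

*Proof of Theorem 2.* By Lemma 2, there is an integer $d\ge1$ such that every candidate wins at $R+D$ for some block $D$ with $|D|\le d$. Put $T:=(m-1)\lambda d$. Starting from $Y_0:=\bar r_1+\cdots+\bar r_m$, define
$$Y_{t+1}:=Y_t+\bar r_j,\quad\text{where } c_j=f(R+Y_t),\qquad t=0,\dots,T-1 .$$
In words, each step adds a ballot that ranks the current winner last. Now let
$$Q:=Y_T+\lambda(\bar r_1+\cdots+\bar r_m).$$
The construction does not depend on which candidate of the cycle is called $c_1$. We may therefore rotate the labels so that $f(Q)=c_m$. There are two cases.

**Case 1:** $f(R+Y_t)=c_1$ for some $t<T$. Take the largest such $t$. From step $t$ onwards, exactly one copy of $\bar r_1$ is added. Since $\lambda+1=m-1$, we have
$$Q=Y_t+(m-1)\bar r_1+\sum_{j=2}^m z_j\bar r_j\qquad\text{with all } z_j\ge\lambda .$$
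Lemma 3, with $Y=Y_t$ and every $D_j$ empty, gives $f(Q)\ne c_m$.

**Case 2:** $f(R+Y_t)\ne c_1$ for all $t<T$. Then $\bar r_1$ is never added. Some $\bar r_h$ with $h\ge2$ is therefore added at least $T/(m-1)=\lambda d$ times. Hence
$$Q=(m-1)\bar r_1+\sum_{j=2}^m z_j\bar r_j\qquad\text{with all } z_j\ge\lambda\text{ and } z_h\ge\lambda(1+d).$$
Choose $D_h$ with $f(R+D_h)=c_1$ and $|D_h|\le d$. Lemma 3, with $Y$ and all other $D_j$ empty, gives $f(Q)\ne c_m$.

Both cases contradict $f(Q)=c_m$. Therefore $K\ge m-2$. ∎

Counting the ballots in this proof gives a finite form of the theorem.

**Corollary 1** (Bounded electorates)**.** *Let $f$ be anonymous, and suppose every candidate wins at some profile with at most $\nu$ voters. Then $\mathrm{MLev}_n(f)\ge m-2$ for some $n\le m^6\max\{\nu,m^2\}$.*

*Proof.* Let $k=\max\{\nu,m^2\}$. The proof above applies Lemma 2 only with $B=R$, and $|R|\le k$, so this value of $k$ can be used there. Every profile in the proof of that lemma then has at most $2\lambda^4k$ ballots, and we may take $d=\lambda^4k$.

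In either case of the final argument, every profile in the sweep has at most
$$|R|+d+|Q|\le\bigl(2+\lambda^4+(m-1)\lambda^5\bigr)k\le m^6k$$
ballots. The intermediate profiles in Lemma 1 are no larger than $P+tr$. So the contradiction needs (1) only when $|P+s|\le m^6k$, and this would hold if $\mathrm{MLev}_n(f)\le m-3$ for all $n\le m^6k$. ∎

## 4 Discussion and Future Work

**(a) Where the Threshold Comes From.** The sweep has $m-1$ rounds, and each inserts one copy of $\bar r_1$. The final profile needs $\lambda+1$ new copies, so the argument requires $\lambda\le m-2$. Borda Count satisfies (1) with $\lambda=m-1$ [BCH+26] and escapes by a single ballot. Studying this case of equality may help with the characterization of Borda Count that Berker et al. ask for.

**(b) Restricted Domains.** In Lemma 2, we may take $a$ and $c$ to be the two neighbors of $b$ on the cycle. All the bracketed rankings used there can then be chosen among the $r_j$ and $\bar r_j$. Consequently, Theorem 2 holds for anonymous and onto rules on any domain of rankings that contains these $2m$ rankings. This parallels Sato's version of the Gibbard–Satterthwaite theorem for circular domains [Sato10].

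**(c) How Many Voters Are Needed?** We have not tried to optimize Corollary 1. For rules that elect the top choice of a lone voter, it gives $n\le m^8$. For the same class, Plurality's leverage of $\lceil (n-1)/2\rceil$ [BCH+26] shows that the bound must be at least linear in $m$. We leave this gap open.

**Conclusion.** The optimality of Borda Count follows from exchanging and counting ballots. The clerk can take any rule said to meet the Queen's demand and show her an election in which it has nobody left to elect.
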